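\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{cite,fullpage}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{Involutive solutions of the Pentagon Equation: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16T25; Secondary: 20B99}
\keywords{pentagon equation, set-theoretic solution, involutive solution}

\begin{document}

\begin{abstract}
Colazzo, Jespers and Kubat classified the maps $s\colon S^2\to S^2$ that satisfy $s_{23}s_{13}s_{12}=s_{12}s_{23}$ and $s^2=\id$. Each comes from a decomposition $S=X\times A\times G$, with $A$ and $G$ elementary abelian $2$-groups, and the cardinalities of the three factors form a complete invariant. We give a short and self-contained proof, valid for sets of any cardinality. The two hypotheses show at once that $s_{13}$ commutes with $s_{12}$ and $s_{23}$. It follows that the two components of $s$ form commuting permutation groups $A$ and $G$, and the decomposition of $S$ is then given by an explicit formula. Neither semigroup theory nor retracts nor extensions of solutions are needed.
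\end{abstract}

\maketitle

\section*{Introduction}

The Pentagon Equation $s_{23}s_{13}s_{12}=s_{12}s_{23}$ is a close relative of the Quantum Yang--Baxter Equation. Its linear solutions occur in three-dimensional integrable systems \cite{Ma94}, in the duality theory of quantum groups \cite{BaSk93} and in the structure theory of Hopf algebras \cite{Da01,Mi04}. Set-theoretic solutions, for which $s$ is a map from $S\times S$ to itself, were studied on groups in \cite{KaSe98,CMM20}; a survey is given in \cite{Maz25}.

The involutive set-theoretic solutions were classified by Colazzo, Jespers and Kubat \cite{CJK20}. Their proof begins with the semigroup defined by the first component of $s$. They show that it is a left group and split off a group factor. Next they introduce the retract of a solution and determine the irretractable solutions. Finally they recover the remaining factor as an extension of its retract and prove that all these extensions are isomorphic to a trivial one.

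Later work has treated larger classes of solutions. Castelli \cite{Ca24} studied commutative non-degenerate solutions by means of a permutation group, and relies on \cite{CJK20} for the fact that involutive solutions belong to this class. Colazzo, Okni\'nski and Van Antwerpen \cite{COV24} classified all finite bijective solutions, using Rees' theorem, retracts and matched pairs of groups. This gives a second proof of the classification when $S$ is finite. Colazzo and Janssens \cite{CJ26} classified, by Hopf-algebraic methods, the possibly infinite cocommutative bijective solutions that arise from Hopf algebras.

In this paper we give a direct proof of the theorem of \cite{CJK20}, quoting no result on the Pentagon Equation. The key step is Lemma~\ref{lem:central}: an involutive solution is commutative and cocommutative, by a two-line computation with the maps $s_{ij}$. In \cite[Corollary~3.4]{CJK20} this property is deduced from the structure of the semigroup. We have not found the direct argument in the literature. With the property available from the start, both groups can be read off from $s$, and a single explicit bijection replaces the splitting, the retraction and the extension. The result is the following.

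\begin{mthm}[Colazzo, Jespers and Kubat \cite{CJK20}]
Let $S$ be a non-empty set.
\begin{enumerate}
\item For every involutive solution $(S,s)$ of the Pentagon Equation there are a non-empty set $X$, elementary abelian $2$-groups $(A,+)$ and $(G,\cdotp)$, a map $\sigma\colon A\to\Sym(X)$ and an identification of $S$ with $X\times A\times G$ under which
\[s((x,a,g),(y,b,h))=((x,a,g\cdot h),(\sigma_{a+b}\sigma_b^{-1}(y),a+b,h)).\]
One may take $\sigma_a=\id$ for all $a\in A$. Conversely, this formula always defines an involutive solution, whose isomorphism class is independent of $\sigma$.
\item The isomorphism classes of involutive solutions on $S$ correspond bijectively to the decompositions $X\times A\times G$ of $S$ as in \textup{(1)}. Here, as in \cite{CJK20}, two decompositions count as the same if their respective factors have equal cardinalities.
\item If $|S|=2^n(2m+1)$ with integers $n,m\geq 0$, then the number of these classes is $\binom{n+2}{2}$.
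\end{enumerate}
\end{mthm}

\section{Definitions and examples}

Let $S$ be a non-empty set and $s\colon S^2\to S^2$ a map. We denote by $s_{ij}\colon S^3\to S^3$ the map that applies $s$ to the coordinates $i$ and $j$ and fixes the other one. Maps are composed from right to left. We call $(S,s)$ a \emph{solution of the Pentagon Equation (PE)} if
\begin{equation}\label{eq:pe}
s_{23}s_{13}s_{12}=s_{12}s_{23},
\end{equation}
and we call it \emph{involutive} if $s^2=\id$. To treat the two components of $s$ on an equal footing, we write
\[s(x,y)=(\rho_y(x),\theta_x(y)),\]
where $\rho_y$ and $\theta_x$ are maps from $S$ to itself. An \emph{isomorphism} from $(S,s)$ to $(S',s')$ is a bijection $f\colon S\to S'$ with $(f\times f)s=s'(f\times f)$, that is, with
\begin{equation}\label{eq:iso}
\theta'_{f(x)}=f\theta_xf^{-1}\qquad\text{and}\qquad\rho'_{f(x)}=f\rho_xf^{-1}\qquad\text{for all }x\in S.
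\end{equation}

An \emph{elementary abelian $2$-group} is a group, possibly trivial, in which every square is the identity. Such a group is abelian, and so it is a vector space over $\mathbb{F}_2$. Its cardinality is $2^d$ if its dimension $d$ is finite, and $d$ otherwise. Hence it is determined up to isomorphism by its cardinality. Since $A$ and $G$ will arise as permutation groups, from now on we write both multiplicatively.

\begin{exa}[{cf. \cite[Section~5]{CJK20}}]\label{exa:model}
Let $X$ be a non-empty set and let $A,G$ be elementary abelian $2$-groups. On $X\times A\times G$ define
\[s((x,a,g),(y,b,h))=((x,a,gh),(y,ab,h)).\]
Then $s^2=\id$, and both sides of \eqref{eq:pe} send $((x,a,g),(y,b,h),(z,c,k))$ to
\[((x,a,ghk),(y,ab,hk),(z,bc,k)).\]
So this is an involutive solution of the PE, which we denote by $P(X,A,G)$.

Given any map $\sigma\colon A\to\Sym(X)$, consider the bijection $\varphi(x,a,g)=(\sigma_a(x),a,g)$. Then
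\[(\varphi\times\varphi)s(\varphi\times\varphi)^{-1}((x,a,g),(y,b,h))=((x,a,gh),(\sigma_{ab}\sigma_b^{-1}(y),ab,h)).\]
Thus the formula in the main theorem defines an involutive solution isomorphic to $P(X,A,G)$.
\end{exa}

\section{Involutive solutions: two permutation groups}

In this section we attach two elementary abelian $2$-groups to an involutive solution. The first lemma says that such a solution is commutative and cocommutative in the sense of \cite{BaSk93,CMM20}.

\begin{lem}\label{lem:central}
If $(S,s)$ is an involutive solution of the PE then $s_{13}$ commutes with $s_{12}$ and with $s_{23}$.
\end{lem}

\begin{proof}
Each $s_{ij}$ is its own inverse. Hence \eqref{eq:pe} gives $s_{13}=s_{23}s_{12}s_{23}s_{12}$, and taking inverses gives $s_{13}=s_{12}s_{23}s_{12}s_{23}$. Therefore
\[s_{13}s_{12}=s_{23}s_{12}s_{23}=s_{12}s_{13}\qquad\text{and}\qquad s_{23}s_{13}=s_{12}s_{23}s_{12}=s_{13}s_{23}.\qedhere\]
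\end{proof}

The identities below can also be extracted from \cite[Theorem~3.2 and Corollary~3.3]{CJK20}. Here they are obtained just by comparing coordinates.

\begin{pro}\label{pro:groups}
Let $(S,s)$ be an involutive solution of the PE. Then, for all $x,y\in S$:
\begin{enumerate}
\item $\theta_{\rho_y(x)}=\theta_x$ and $\rho_{\theta_y(x)}=\rho_x$.
\item $\theta_x^2=\rho_x^2=\id$.
\item $\rho_{\rho_y(x)}=\rho_y\rho_x$, $\rho_y\theta_x=\theta_x\rho_y$ and $\theta_{\theta_y(x)}=\theta_x\theta_y$.
\end{enumerate}
In particular, $A=\{\theta_x:x\in S\}$ and $G=\{\rho_x:x\in S\}$ are elementary abelian $2$-subgroups of $\Sym(S)$ that commute elementwise.
\end{pro}

\begin{proof}
Evaluate the equalities of Lemma~\ref{lem:central} at $(x,y,z)$. The third coordinate of $s_{13}s_{12}=s_{12}s_{13}$ reads $\theta_{\rho_y(x)}(z)=\theta_x(z)$, and the first coordinate of $s_{13}s_{23}=s_{23}s_{13}$ reads $\rho_{\theta_y(z)}(x)=\rho_z(x)$. This proves (1).

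Using (1) to simplify the subscripts, we get
\begin{align*}
s^2(x,y)&=(\rho_y^2(x),\ \theta_x^2(y)),\\
s_{23}s_{13}s_{12}(x,y,z)&=(\rho_z\rho_y(x),\ \rho_z\theta_x(y),\ \theta_{\theta_x(y)}\theta_x(z)),\\
s_{12}s_{23}(x,y,z)&=(\rho_{\rho_z(y)}(x),\ \theta_x\rho_z(y),\ \theta_y(z)).
\end{align*}
The first line gives (2). Equating the other two lines and using $\theta_x^2=\id$ gives (3).

By (2) and (3), the non-empty sets $A$ and $G$ are closed under composition and each of their elements is its own inverse. So they are elementary abelian $2$-groups, and they commute by (3).
\end{proof}

\section{A description of all involutive solutions of the PE}

In this section we show that the solutions $P(X,A,G)$ are the only ones, and we decide when two of them are isomorphic. The idea is that $z\mapsto(\theta_z,\rho_z)$ is an equivariant map from $S$ to the group $A\times G$, so that $S$ is the product of this group with the fibre over the identity. This standard device is an elementary case of the fundamental theorem of Hopf modules, which is applied to linear solutions in \cite{Da01,Mi04}. For finite solutions, the free action of the maps $\theta_x$ appears in \cite[Section~2]{Ca24}, and the set $X$ below appears in \cite[Section~3]{COV24}.

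\begin{thm}\label{thm:structure}
Let $(S,s)$ be an involutive solution of the PE. Put
\[X=\{x\in S:\theta_x=\rho_x=\id\},\qquad A=\{\theta_x:x\in S\},\qquad G=\{\rho_x:x\in S\}.\]
Then $X$ is non-empty and $f(x,a,g)=ag(x)$ defines an isomorphism from $P(X,A,G)$ to $(S,s)$.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:groups}, the elements of $A\cup G$ commute and have square $\id$, and
\begin{equation}\label{eq:equiv}
\theta_{ag(z)}=a\theta_z\qquad\text{and}\qquad\rho_{ag(z)}=g\rho_z
\end{equation}
for all $a\in A$, $g\in G$ and $z\in S$.

Let $z\in S$. By \eqref{eq:equiv}, the element $\theta_z\rho_z(z)$ lies in $X$, and $z=f(\theta_z\rho_z(z),\theta_z,\rho_z)$. So $X$ is non-empty and $f$ is surjective. If $z=f(x,a,g)$ then \eqref{eq:equiv} gives $a=\theta_z$ and $g=\rho_z$, and hence $x=\theta_z\rho_z(z)$. So $f$ is injective. Finally, for $x,y\in X$, $a,b\in A$ and $g,h\in G$, we have $\theta_{ag(x)}=a$ and $\rho_{bh(y)}=h$, and thus
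\[s(f(x,a,g),f(y,b,h))=(hag(x),abh(y))=(f(x,a,gh),f(y,ab,h)).\qedhere\]
\end{proof}

\begin{thm}\label{thm:iso}
The solutions $P(X,A,G)$ and $P(X',A',G')$ are isomorphic if and only if $|X|=|X'|$, $|A|=|A'|$ and $|G|=|G'|$.
\end{thm}

\begin{proof}
In $P(X,A,G)$, the map $\theta_{(x,a,g)}$ multiplies the second coordinate by $a$, and $\rho_{(x,a,g)}$ multiplies the third coordinate by $g$. Hence $|A|$ is the number of distinct maps $\theta_z$, $|G|$ is the number of distinct maps $\rho_z$, and $|X|$ is the number of points $z$ with $\theta_z=\rho_z=\id$. By \eqref{eq:iso}, isomorphisms preserve these three cardinals.

Conversely, if the cardinalities agree then there are a bijection $X\to X'$ and group isomorphisms $A\to A'$ and $G\to G'$. Their product is an isomorphism of solutions.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of the main theorem]
Part (1) is Theorem~\ref{thm:structure} together with Example~\ref{exa:model}.

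For (2), each decomposition of $S$ as $X\times A\times G$ puts the solution $P(X,A,G)$ on $S$. Every involutive solution on $S$ arises in this way by Theorem~\ref{thm:structure}. By Theorem~\ref{thm:iso}, two decompositions give isomorphic solutions precisely when their respective factors have equal cardinalities.

For (3), the possible triples $(|X|,|A|,|G|)$ are $(2^{n-i-j}(2m+1),2^i,2^j)$, where $i,j\geq 0$ and $i+j\leq n$. There are $\binom{n+2}{2}$ such pairs $(i,j)$.
\end{proof}

\end{document}
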